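\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bk}{\backslash}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Generic lattice orbits in the plane]{A short proof of Kelmer's bounds for generic lattice orbits in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
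We give a short proof of Kelmer's bounds for the Diophantine exponents of a lattice $\G<\SL_2(\R)$ acting on the plane, and improve them when $\G$ has exceptional spectrum. The lower bounds follow from one inequality for arbitrary Borel sets, whose proof needs no smoothing of targets, no Sobolev norms and no ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be a lattice in $G=\SL_2(\R)$, acting on $\R^2$ by matrix multiplication. We write $\G_T$ for the finite set of $\g\in\G$ whose Hilbert--Schmidt norm $\|\g\|=\sqrt{\tr(\g^t\g)}$ is at most $T$, and $B_\delta(v)$ for the closed Euclidean disc of radius $\delta$ about $v$. Almost every orbit $\G u$ is dense in the plane. The speed at which it approaches a given point $v$ is recorded by two exponents, introduced by Laurent and Nogueira \cite{LN12a}.

\begin{Def}
The exponent $\mu_\G(u,v)$ is the supremum of those $\alpha>0$ for which
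$$|\g u-v|<\|\g\|^{-\alpha}$$
has infinitely many solutions $\g\in\G$. The uniform exponent $\hat\mu_\G(u,v)$ is the supremum of those $\alpha>0$ for which $\G_Tu$ meets $B_{T^{-\alpha}}(v)$ as soon as $T$ is large enough. Neither depends on the choice of norms.
\end{Def}

For $\G=\SL_2(\Z)$, Laurent and Nogueira used continued fractions to prove that $\frac13\leq\hat\mu_\G(u,v)\leq\mu_\G(u,v)\leq\frac12$ for almost all pairs $(u,v)$, and in \cite{LN12b} they extended the upper bound to every lattice. Lower bounds for a general lattice go through the duality between $\G$-orbits in the plane and horocycles in $\G\bk G$, used by Ledrappier \cite{Led99}. They involve the spectral gap parameter $\tau=\tau(\G)$ of Section~\ref{s:gap}. Maucourant and Weiss \cite{MW12} obtained such a bound from effective equidistribution of horocycles, while Ghosh, Gorodnik and Nevo \cite{GGN15,GGN18} combined duality with mean ergodic theorems on general homogeneous spaces.

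Kelmer \cite{Kel17} proved the theorem below with the lower bounds $\frac{1-2\tau}{3}$ in (1) and $\frac{1-2\tau}{5}$ in (2). He translates the question into a shrinking target problem for the horocycle flow, places smooth bump functions on the targets, and applies to them a mean ergodic theorem with an explicit dependence on Sobolev norms. In this note we give a more direct argument, which also proves slightly more.

\begin{thm}\label{t:main}
For every lattice $\G<\SL_2(\R)$ with spectral gap $\tau$ the following hold.
\begin{enumerate}
\item Given $v\in\R^2\setminus\{0\}$, almost every $u\in\R^2$ satisfies
$$\frac{1-2\tau}{3-2\tau}\leq\hat\mu_\G(u,v)\leq\mu_\G(u,v)\leq\frac12.$$
\item Almost every $u\in\R^2$ satisfies $\hat\mu_\G(u,v)\geq\frac{1-2\tau}{5-2\tau}$ for all $v\in\R^2\setminus\{0\}$ at once.
\end{enumerate}
\end{thm}

Both lower bounds come from the following inequality, which says that $\G_T$ brings any two sets of large enough area close together. By an \emph{annulus} we mean a set $\{w\in\R^2:\rho^{-1}\leq|w|\leq\rho\}$ with $\rho>1$.

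\begin{thm}\label{t:sets}
Let $\Omega$ be an annulus, and let $0<s<1-2\tau$, $T>0$ and $0<\delta\leq1$. If $A,B\subseteq\Omega$ are Borel sets with $|\g u-w|>\delta$ for all $\g\in\G_T$, $u\in A$ and $w\in B$, then
$$\area(A)\area(B)\ll_{\G,\Omega,s}(T\delta)^{-s}.$$
\end{thm}

\begin{rem}
For $\tau=0$, Theorem~\ref{t:main} is exactly the main theorem of \cite{Kel17}, and for $0<\tau<\frac12$ its lower bounds are strictly larger. It does not decide whether the generic exponent is $\frac12$.
\end{rem}

\begin{rem}
An average along a horocycle segment, however long, has operator norm one on $L^2_0(\G\bk G)$. This is why the targets in \cite{Kel17} are smoothed, and why the exponents there rest on a matrix coefficient bound that loses only $\frac12+\epsilon$ derivatives in each vector. Our observation is that a tolerance of $\delta$ in the plane allows a second average, of length about $\delta$, along the \emph{opposite} horocycle. The product of the two averages does have small norm (Proposition~\ref{p:norm}), so it can be applied directly to indicator functions. We still quote the decay of matrix coefficients, but only for one fixed function at a time, and with no information on the constant.
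\end{rem}

\begin{rem}
The tools themselves are known. Bounding an operator by passing to its high powers is the device of Cowling, Haagerup and Howe \cite{CHH88} (see also \cite{Sha00}). The estimate \eqref{e:contract} is a simple contraction inequality of the kind used by Eskin, Margulis and Mozes \cite{EMM98}, and the step from a norm bound to disjoint sets is that of the expander mixing lemma \cite{AC88}. We lift sets from the plane as in \cite{GGN18}. The closing Borel--Cantelli argument, with dyadic scales and a net of targets, follows \cite{Kel17}.
\end{rem}

\section{Preliminaries and notation}
\subsection{Notation}
The relation $a\ll b$ means that $a\leq Cb$, where $C$ may depend on $\G$, $\Omega$ and $s$. Let $X=\G\bk G$, with invariant probability measure $m$. The formula $\pi(g)f(z)=f(zg)$ defines a unitary representation of $G$ on $L^2(X)$, which preserves the subspace $L^2_0(X)$ of functions of mean zero.

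\subsection{Coordinates}
Let $e_1,e_2$ be the standard basis of $\R^2$. For $x,y\in\R$ and $w\in\R^2\setminus\{0\}$ put
$$n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\bar n_y=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
g_w=\begin{pmatrix}w_1&-w_2/|w|^2\\w_2&w_1/|w|^2\end{pmatrix}.$$
Each $g\in G$ has a unique expression $g=g_wn_t$, in which $w=ge_1$. Left multiplication by $h\in G$ replaces $w$ by $hw$ and shifts $t$ by an amount depending only on $h$ and $w$. Thus $dw\,dt$ is a Haar measure.

For a Borel subset $A$ of an annulus $\Omega$, let
$$G_A=\{g_wn_t: w\in A,\ |t|\leq1\},$$
and let $X_A$ be the image of $G_A$ in $X$. Since $G_\Omega$ is compact, the set $\G\cap G_\Omega G_\Omega^{-1}$ is finite, and its size bounds the fibers of the projection $G_\Omega\to X$. Hence
\begin{equation}\label{e:lift}
\area(A)\ll m(X_A).
\end{equation}

\subsection{Spectral gap and decay of matrix coefficients}\label{s:gap}
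The lattice $\G$ has spectral gap $\tau\in[0,\frac12]$ if the nonzero spectrum of the Laplacian on $\G\bk\mathbb{H}$ lies in $[\frac14-\tau^2,\infty)$. This always holds for some $\tau<\frac12$, and our statements get stronger as $\tau$ decreases, so we assume $\tau<\frac12$.

We use the following standard consequence. If $0<s<1-2\tau$ and $f\in C_c^\infty(X)$ has mean zero, then there is a constant $C_{f,s}$ such that
\begin{equation}\label{e:decay}
|\langle\pi(g)f,f\rangle|\leq C_{f,s}\|g\|^{-s}\qquad\text{for all }g\in G.
\end{equation}
This is the bound of \cite[Section 9.1]{Ven10}, with the dependence on $f$ discarded. Such functions $f$ are dense in $L^2_0(X)$.

\section{Proof of main results}
We first show that sets which $\G_T$ keeps apart in the plane lift to sets which stay disjoint under the two horocycle flows. A norm estimate then shows that such sets are small, which is Theorem~\ref{t:sets}. Theorem~\ref{t:main} follows by the Borel--Cantelli lemma.

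\subsection{Reduction to horocycles}
Fix an annulus $\Omega$, and let $c>1$ be the maximum of $\|g\|$ on $G_\Omega$. Recall that the norm is submultiplicative and that $\|g^{-1}\|=\|g\|$ on $G$.

\begin{lem}\label{l:dual}
Let $A,B\subseteq\Omega$ be Borel sets, let $T\geq3c^2$ and let $0<\delta\leq1$.
\begin{enumerate}
\item If $\G_Tu$ meets $B$ for every $u\in A$, then $\area(A)\ll T\area(B)$.
\item If $|\g u-w|>\delta$ for all $\g\in\G_T$, $u\in A$ and $w\in B$, then $X_An_x$ and $X_B\bar n_y$ are disjoint whenever $|x|\leq T/(3c^2)$ and $|y|\leq\delta/c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $g\in G_A$, choose $\g\in\G_T$ with $w=\g ge_1\in B$. Then $\g g=g_wn_t$ with $|t|\leq\|g_w^{-1}\g g\|\leq c^2T$. So $X_A$ lies in the image of a set of Haar measure $2c^2T\area(B)$, and \eqref{e:lift} gives the claim.

(2) Otherwise $\g gn_x=g'\bar n_y$ for some $\g\in\G$, $g\in G_A$ and $g'\in G_B$. Then
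$$\|\g\|\leq c^2\|\bar n_y\|\,\|n_x\|=c^2\sqrt{2+y^2}\sqrt{2+x^2}\leq T,$$
because $|y|\leq1$ and $T/(3c^2)\geq1$. The points $u=ge_1\in A$ and $w=g'e_1\in B$ satisfy $\g u=g'\bar n_ye_1=w+yg'e_2$. Hence $|\g u-w|\leq c|y|\leq\delta$, a contradiction.
\end{proof}

\subsection{Averaging along opposite horocycles}
For $R,r>0$ consider the self-adjoint operators
$$P=\frac1{2R}\int_{-R}^R\pi(n_x)\,dx,\qquad Q=\frac1{2r}\int_{-r}^r\pi(\bar n_y)\,dy.$$

\begin{prop}\label{p:norm}
Let $0<s<1-2\tau$ and put $\kappa=(1-s)^{-2}(Rr)^{-s}$. Then
$$\|PQf\|_2^2\leq\kappa\|f\|_2^2\qquad\text{for all }f\in L^2_0(X).$$
\end{prop}
\begin{proof}
Among intervals of a given length, the one centered at $0$ maximizes the integral of $|t|^{-s}$. Hence, for $a,b\in\R$ and $L>0$, with the convention $0^{-s}=\infty$,
\begin{equation}\label{e:calc}
\frac1{2L}\int_{-L}^L|a+bt|^{-s}\,dt\leq\frac{L^{-s}}{1-s}\,|b|^{-s}.
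\end{equation}
Choose $x,x'\in[-R,R]$ and $y,y'\in[-r,r]$ uniformly and independently, and form the random matrix $h=\bar n_{y'}n_{x'}n_x\bar n_y$. The expectation $\E\,\pi(h)$ is the positive operator $M=QP^2Q=(PQ)^*PQ$. For $w\in\R^2$ the first coordinate of $hw$ is
$$(hw)_1=w_1+(x+x')(w_2+yw_1).$$
Applying \eqref{e:calc} first in $x$ and then in $y$ gives
\begin{equation}\label{e:contract}
\E\,|(hw)_1|^{-s}\leq\frac{R^{-s}}{1-s}\,\E\,|w_2+yw_1|^{-s}\leq\kappa\,|w_1|^{-s}.
\end{equation}
Let $h_1,\dots,h_k$ be independent copies of $h$. Using \eqref{e:contract} $k$ times, we get
$$\E\,\|h_k\cdots h_1\|^{-s}\leq\E\,|(h_k\cdots h_1e_1)_1|^{-s}\leq\kappa^k.$$

Now let $f\in C^\infty_c(X)$ have mean zero and $\|f\|_2=1$. Jensen's inequality for the spectral measure of $M$ at $f$, followed by \eqref{e:decay}, gives
$$\|PQf\|_2^{2k}=\langle Mf,f\rangle^k\leq\langle M^kf,f\rangle=\E\,\langle\pi(h_k\cdots h_1)f,f\rangle\leq C_{f,s}\,\kappa^k.$$
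Take $k$-th roots and let $k\to\infty$. The constant disappears, leaving $\|PQf\|_2^2\leq\kappa$, and the general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sets}]
If $T<3c^2$ then $(T\delta)^{-s}\gg1$ and there is nothing to prove. Otherwise take $R=T/(3c^2)$ and $r=\delta/c$, and write $E=X_A$ and $F=X_B$. By Lemma~\ref{l:dual}(2),
$$0=\langle P\one_E,Q\one_F\rangle=m(E)m(F)+\big\langle\one_E,\,PQ(\one_F-m(F))\big\rangle.$$
Since $\|\one_F-m(F)\|_2^2\leq m(F)$, Proposition~\ref{p:norm} bounds the last term in absolute value by $\sqrt{\kappa\,m(E)m(F)}$. Therefore $m(E)m(F)\leq\kappa\ll(T\delta)^{-s}$, and \eqref{e:lift} finishes the proof.
\end{proof}

\subsection{Conclusion}
It remains to take $B$ to be a small disc and sum over dyadic values of $T$.

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove the two lower bounds together. For (1) let $V=\{v\}$ and $d=0$. For (2) let $V$ be an annulus and $d=2$, which suffices because countably many annuli cover $\R^2\setminus\{0\}$. For the same reason we may restrict $u$, throughout the proof, to an annulus $\Omega$ containing $V$ in its interior.

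Let $0<\alpha<\frac{1-2\tau}{3+d-2\tau}$, and choose $0<s<1-2\tau$ with $\alpha(2+d+s)<s$. Let $T=2^j$ be large, put $\delta=T^{-\alpha}$, and cover $V$ by $O(\delta^{-d})$ discs $B_\delta(p)\subseteq\Omega$. For each center $p$, Theorem~\ref{t:sets} applies to
$$A_p=\{u\in\Omega:\G_Tu\cap B_{2\delta}(p)=\emptyset\}\qquad\text{and}\qquad B=B_\delta(p),$$
and gives $\area(A_p)\ll\delta^{-2}(T\delta)^{-s}$. Thus
$$\area\Big(\bigcup_pA_p\Big)\ll\delta^{-2-d}(T\delta)^{-s}=2^{j(\alpha(2+d+s)-s)},$$
which is summable in $j$. By the Borel--Cantelli lemma, for almost every $u\in\Omega$ and all large $j$, each point of $V$ is within $3\cdot2^{-j\alpha}$ of $\G_{2^j}u$. Since $\G_T$ increases with $T$, each point of $V$ is then within $6T^{-\alpha}$ of $\G_Tu$ for all large real $T$. So $\hat\mu_\G(u,v)\geq\alpha$ for all $v\in V$. Letting $\alpha$ increase to $\frac{1-2\tau}{3+d-2\tau}$ along a sequence proves both lower bounds.

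For the upper bound in (1), let $\alpha>\frac12$, and let $U_j$ be the set of $u\in\Omega$ for which $\G_{2^{j+1}}u$ meets $B_{2^{-j\alpha}}(v)$. For large $j$, Lemma~\ref{l:dual}(1) gives $\area(U_j)\ll2^{j(1-2\alpha)}$, so almost every $u\in\Omega$ lies in only finitely many $U_j$. A solution of $|\g u-v|<\|\g\|^{-\alpha}$ with $2^j\leq\|\g\|<2^{j+1}$ puts $u$ in $U_j$, so for these $u$ there are only finitely many solutions. Letting $\alpha$ decrease to $\frac12$ along a sequence gives $\mu_\G(u,v)\leq\frac12$ for almost every $u$.

Finally, let $u$ lie outside the countable set $\G v$, and let $0<\alpha<\hat\mu_\G(u,v)$. For every large $T$ there is $\g\in\G_T$ with $0<|\g u-v|<T^{-\alpha}\leq\|\g\|^{-\alpha}$. No single $\g$ can serve for arbitrarily large $T$, so infinitely many occur. Hence $\hat\mu_\G(u,v)\leq\mu_\G(u,v)$.
\end{proof}

\end{document}
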